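# A causality proof of Stefanov's theorem on the Lorentzian scattering relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov proved that every defining function of the set of boundary pairs joined by a light ray generates the scattering relation and linearizes to the light ray transform. We deduce both statements at once from a first-order causality inequality and one fact of linear algebra: a nonzero linear form is determined, up to a positive factor, by its negative half-space. The proof uses no energy functional and no auxiliary defining function. The same inequality also shortens his reduction of stationary metrics to magnetic systems.

## 1. The theorem

All objects are smooth. Let $(M,g)$ be Lorentzian, of signature $(-,+,\dots,+)$. Let $\gamma_0:[0,1]\to M$ be a lightlike geodesic from $x_0\in U$ to $y_0\in V$, transversal at these points to the hypersurfaces $U$ and $V$. Assume:

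**(NC)** $x_0$ and $y_0$ are not conjugate along $\gamma_0$.

Conjugate points in between are allowed. The theorem is local, so we shrink $U$ and $V$ as needed.

**Defining functions.** Let $g_\tau$ be a family of Lorentzian metrics with $g_0=g$. By (NC), the map $(\tau,x,v)\mapsto(\tau,x,\exp^{g_\tau}_xv)$ is a diffeomorphism near $(0,x_0,\dot\gamma_0(0))$. So each $z=(\tau,x,y)$ near $(0,x_0,y_0)$ gives a locally unique $g_\tau$-geodesic $\gamma_z:[0,1]\to M$ from $x$ to $y$, depending smoothly on $z$. Write $\gamma_{x,y}$ when $\tau=0$, and put
$$\Sigma=\{(x,y)\in U\times V:\ \gamma_{x,y}\text{ is lightlike}\}.$$
As in [St], a *defining function* for $g$ is a function $r:U\times V\to\mathbb R$ such that

- (i) $\Sigma=\{r=0\}$, and $dr\ne0$ on $\Sigma$;
- (ii) $r(x,y)<0$ if and only if $\gamma_{x,y}$ is timelike.

**The scattering relation.** For a lightlike geodesic $\gamma:[0,1]\to M$ near $\gamma_0$, from $x\in U$ to $y\in V$, and a symmetric two-tensor $f$, put
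$$\xi=g(\dot\gamma(0),\cdot)|_{T_xU},\qquad \eta=g(\dot\gamma(1),\cdot)|_{T_yV},\qquad Lf=\int_0^1f(\dot\gamma,\dot\gamma)\,dt .$$
Both $\xi$ and $\eta$ are nonzero. Indeed, the nonzero covector $g(\dot\gamma,\cdot)$ annihilates $\dot\gamma$, so it cannot also annihilate a hyperplane transversal to $\dot\gamma$.

The *scattering relation* is $\mathcal S^\sharp(x,a\xi)=(y,a\eta)$ for $a>0$. It is a smooth map on a conic neighborhood in $T^*U$ of the covector $\xi_0$ belonging to $\gamma_0$. This follows from transversality and the implicit function theorem: a covector near $\xi_0$ has a locally unique lightlike extension, and the geodesic it launches meets $V$ at a unique parameter near $1$. A *reduced representation* of $\mathcal S^\sharp$ is its restriction to a hypersurface transversal to the rays in the fibers.

**Theorem 1** (Stefanov [St, Theorem 2.1]).

**(a)** *$\Sigma$ is a hypersurface in $U\times V$.*

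*Let $r$ be any defining function for $g$.*

**(b)** *The set $\{(x,-d_xr,y,d_yr):(x,y)\in\Sigma\}$ is locally the graph of a reduced representation of $\mathcal S^\sharp$.*

**(c)** *Let $r_\tau$ be defining functions for $g_\tau$, smooth in $\tau$, with $r_0=r$. Put $f=\partial_\tau g_\tau|_{\tau=0}$. Then $\partial_\tau r_\tau|_{\tau=0}=\kappa\,Lf$ on $\Sigma$, with $\kappa$ smooth and positive.*

*More precisely, there is a smooth function $\lambda>0$ on $\Sigma$, depending only on $g$ and $r$, such that*
$$\big(\partial_\tau r_\tau|_{\tau=0},\ d_xr,\ d_yr\big)=\lambda\,\big(\tfrac12Lf,\ -\xi,\ \eta\big).\tag{1}$$

## 2. Previous work and what is new

The simplest earlier proof I know is Stefanov's own. For (b) and (c), it has five steps:

1. Introduce the energy $E_\tau(x,y)$ of the connecting geodesic.
2. Compute $d_xE$ and $d_yE$ from the first variation formula.
3. Compute $\partial_\tau E_\tau$ by a separate argument, using stationarity of the energy.
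4. Verify that $E$ is a defining function.
5. Pass to arbitrary defining functions by a smooth division $r_\tau=\kappa_\tau E_\tau$.

Eptaminitakis and Stefanov [ES, §4.3] prove an analogue for homogeneous Hamiltonians, in a paper that develops a Hamiltonian counterpart of the first variation formula. We do not treat that generalization.

**What is new** is the proof of (1), which replaces these five steps by one inequality and a comparison of half-spaces. Condition (ii) is described in [St] as "just a sign convention". Here it drives the argument. A direction in which $r$ decreases produces timelike curves, and timelike curves force the right side of (1) to be nonpositive in that direction. Thus we work with the given $r$ throughout and obtain its three derivatives together. We also do not need the assumption in [St] that each of $U,V$ is timelike or spacelike.

The ingredients are classical. The computation in the lemma below is the pointwise form of a first variation. It is familiar from the Gauss lemma and causality theory [ON], and from Fermat's principle [Pe]. Viewing momentum as a supporting covector of a reachable set is the idea behind Pontryagin's maximum principle. The proof of (a) is Stefanov's transversality argument, written for both endpoints at once.

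## 3. Proof of Theorem 1

**Lemma (causality inequality).** *Let $G_s$ be a family of Lorentzian metrics and $c_s:[0,1]\to M$ a family of curves. Suppose that $\gamma=c_0$ is a lightlike geodesic of $g=G_0$, and that $G_s(\dot c_s,\dot c_s)\le0$ for all small $s>0$. Put $J=\partial_sc_s|_{s=0}$ and $b=\partial_sG_s|_{s=0}$. Then*
$$\frac12\int_0^1b(\dot\gamma,\dot\gamma)\,dt+g(\dot\gamma,J)\Big|_0^1\le0 .$$
*Equality holds if every $c_s$ is lightlike for $G_s$.*

*Proof.* For each $t$, the function $s\mapsto G_s(\dot c_s,\dot c_s)$ vanishes at $0$ and is nonpositive just after. Since $\nabla$ is torsion-free and $\nabla_t\dot\gamma=0$,
$$0\ \ge\ \partial_s\big|_{s=0}G_s(\dot c_s,\dot c_s)=b(\dot\gamma,\dot\gamma)+2g(\dot\gamma,\nabla_tJ)=b(\dot\gamma,\dot\gamma)+2\frac{d}{dt}g(\dot\gamma,J),$$
with equality in the lightlike case. Integrate over $[0,1]$. ∎

**Proof of (1) and (c).** Put $R(\tau,x,y)=r_\tau(x,y)$. If no family is given, take $g_\tau=g$ and $r_\tau=r$. Fix $z=(0,x,y)$ with $(x,y)\in\Sigma$. We compare the two nonzero covectors $dR$ and $\theta=(\frac12Lf,-\xi,\eta)$ at $z$.

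Suppose $dR(Z)<0$. Take a curve $z(s)=(\tau(s),x(s),y(s))$ in $\mathbb R\times U\times V$ leaving $z$ with velocity $Z$. For small $s>0$ we have $R(z(s))<0$, so $\gamma_{z(s)}$ is timelike for $g_{\tau(s)}$ by (ii). The lemma gives $\theta(Z)\le0$.

Thus $\theta\le0$ on the half-space $\{dR<0\}$. By continuity $\theta\le0$ on the subspace $\ker dR$, so $\theta$ vanishes there. Hence $dR=\lambda\theta$, and the signs on the half-space give $\lambda>0$. Since $d_yr=\lambda\eta$ with $\eta\ne0$, the function $\lambda$ is smooth and independent of the family. This proves (1), and (c) with $\kappa=\lambda/2$.

**Proof of (b).** By (1), $\mathcal S^\sharp(x,-d_xr)=(y,d_yr)$ on $\Sigma$. For $(x,\zeta)$ in the domain of $\mathcal S^\sharp$, let $y$ be the base point of $\mathcal S^\sharp(x,\zeta)$. Again by (1), $-d_xr(x,y)=a(x,\zeta)\zeta$, where $a$ is smooth, positive and homogeneous of degree $-1$ in $\zeta$. So $\{a=1\}$ is a hypersurface meeting each ray once and transversally, and the set in (b) is locally the graph of $\mathcal S^\sharp$ over it.

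**Proof of (a).** The local diffeomorphism $(x,v)\mapsto(x,\exp_xv)$ carries the hypersurface of lightlike vectors in $TM$ to a hypersurface $C\subset M\times M$, and $\Sigma=C\cap(U\times V)$. Near $(x_0,y_0)$, $C$ contains the surface $\{(\gamma_0(t_1),\gamma_0(t_2)):t_1\text{ near }0,\ t_2\text{ near }1\}$. That surface is transversal to $U\times V$, hence so is $C$. ∎

This completes the proof of the main theorem.

**Remark.** The lemma does not use (NC). Fix $(x,\xi)$, and let $y_\tau$ be the base point of $\mathcal S^\sharp_{g_\tau}(x,\xi)$. The equality case, applied to the corresponding light rays rescaled to $[0,1]$, gives
$$Lf=-2\,\eta(\partial_\tau y_\tau|_{\tau=0}).$$
So $Lf$ is a component of the linearized scattering relation even when the endpoints are conjugate. This is the time delay formula of relativity; compare [EF].

## 4. Stationary metrics

The second result of [St] reduces stationary metrics to magnetic systems. We give a short proof of it too. In [St], part (c) below rests on scattering results quoted from [DPSU]. Here it follows from the lemma.

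Let $(N,h)$ be a compact Riemannian manifold with boundary, with $\dim N\ge2$. For a one-form $\omega$ on $N$, put
$$M=\mathbb R\times N,\qquad g=-(dt+\omega)^2+h .$$
Write $v\in TM$ as $[k,u]$, where $k=(dt+\omega)(v)$ and $u$ is the $N$-component of $v$. A prime denotes orthogonal projection of a vector to the boundary, or restriction of a covariant tensor to it.

Define $Y$ by $h(Yu,\cdot)=d\omega(u,\cdot)$. *Magnetic geodesics* are the unit-speed solutions of $\nabla_{\dot x}\dot x=Y\dot x$. The map $\mathcal S$ sends the projected entry velocity of a future-pointing light ray crossing $M$ to its projected exit velocity. The map $\mathcal S_{\rm mag}$ does the same for magnetic geodesics in $N$. We consider curves transversal to the boundary.

The system $(N,h,\omega)$ is *simple* if $\partial N$ is strictly magnetically convex and every magnetic exponential map is a diffeomorphism onto $N$ [DPSU, Definition 1.1]. In that case $N$ is a ball. Distinct $x,y\in\partial N$ are joined by a unique magnetic geodesic, which depends smoothly on $(x,y)$, meets $\partial N$ only at its ends, and does so transversally [DPSU, §§1.1, 2.2]. Its length $\ell$ tends to $0$ as $y\to x$. The *boundary action* is $\mathbb A(x,y)=\ell-\int\omega$, computed along this curve.

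**Theorem 2** ([St, Theorem 4.1]; part (a) goes back to [Ge]).

**(a)** *A curve $(t(\sigma),x(\sigma))$ is a geodesic if and only if $k=\dot t+\omega(\dot x)$ is constant and $\nabla_{\dot x}\dot x=kY\dot x$. It is lightlike when $|\dot x|_h=|k|\neq0$, and is then future-pointing when $k>0$.*

**(b)** *If $\mathcal S(t_0,x,[1,u'])=(t_1,y,[k,w'])$, then $k=1$, $\mathcal S_{\rm mag}(x,u')=(y,w')$, and $t_1-t_0=\ell-\int\omega$ along the magnetic geodesic.*

**(c)** *For simple systems, each of $\mathcal S$, $\mathcal S^\sharp$, $\mathbb A$ and $(\mathcal S_{\rm mag},\omega')$ determines the others.*

The statement in [St] leaves simplicity and the knowledge of $\omega'$ implicit. Both are assumed in [DPSU, Lemma 2.6], on which it relies. The form $\omega'$ is needed: adding $d\phi$ to $\omega$ preserves $\mathcal S_{\rm mag}$ but adds $\phi(x)-\phi(y)$ to $\mathbb A$.

*Proof.* (a) The Lagrangian $\frac12\big(|\dot x|_h^2-(\dot t+\omega(\dot x))^2\big)$ does not contain $t$, so its $t$-equation says that $k$ is constant. Its $x$-equations are then those of $\frac12|\dot x|_h^2-k\,\omega(\dot x)$, namely $\nabla_{\dot x}\dot x=kY\dot x$. For $v=[k,u]$ we have $g(v,v)=|u|_h^2-k^2$ and $g(v,\partial_t)=-k$, which gives the rest.

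(b) For $v=[k,u]$ at a boundary point,
$$g(v,\cdot)'=-k(dt+\omega')+h'(u',\cdot),\tag{2}$$
so $v'=[k,u']$. Take $k=1$ in (a) and integrate $\dot t=1-\omega(\dot x)$.

(c) By (a) and (b), a future-pointing light ray joins $(t_0,x)$ to $(t_1,y)$ exactly when $x\ne y$ and $t_1-t_0=\mathbb A(x,y)$. So each of $\mathcal S$ and $\mathcal S^\sharp$ determines $\mathbb A$.

Apply the equality case of the lemma, with $g$ fixed, to the rays from $(0,x)$ to $(\mathbb A(x,y),y)$, rescaled to $[0,1]$. After division by $\ell$, formula (2) gives
$$-d_x\mathbb A=h'(u',\cdot)-\omega',\qquad d_y\mathbb A=h'(w',\cdot)-\omega',\tag{3}$$
where $\mathcal S_{\rm mag}(x,u')=(y,w')$. This recovers [DPSU, Lemma 2.7].

As $y$ ranges over $\partial N\setminus\{x\}$, the vector $u'$ fills the open unit ball of $T_x\partial N$. So $-d_x\mathbb A$ fills the open $h'$-unit ball centered at $-\omega'(x)$. Its center and shape give $\omega'$ and $h'$. Hence $\mathbb A$ determines $\mathcal S_{\rm mag}$ by (3), then $\mathcal S$ by (b), and $\mathcal S^\sharp$ by (2).

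Conversely, the domain of $\mathcal S_{\rm mag}$ determines $h'$. By (3), $(\mathcal S_{\rm mag},\omega')$ then determines $d_y\mathbb A(x,\cdot)$ on the connected set $\partial N\setminus\{x\}$. Since $\mathbb A(x,y)\to0$ as $y\to x$, it determines $\mathbb A$. ∎

Finally, replacing $g$ by $cg$, with $c$ a positive function, replaces its Hamiltonian $H$ by $H/c$. On $\{H=0\}$ this only divides the Hamilton field by $c$, so $\mathcal S^\sharp$ is unchanged. Two simple stationary metrics, with arbitrary conformal factors, therefore have the same $\mathcal S^\sharp$ if and only if they have the same $\mathbb A$. Gauge equivalence is the same relation on pairs $(h,\omega)$ in both problems, so this gives [St, Theorem 4.2]. The rigidity corollaries of [St] follow, as they do there, from the magnetic rigidity theorems of [DPSU], which we do not reprove.
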